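\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rad}{\mathcal R}
\newcommand{\Conv}{\mathcal C}
\newcommand{\Gr}{\mathfrak G}
\newcommand{\A}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\abr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sgn}{sgn}

\title[Radon transform extremizers without symmetrization]
{Extremizers For The Radon Transform, Without Symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christ determined the functions which extremize the
$L^{(d+1)/d}\to L^{d+1}$ inequality for the Radon transform on $\R^d$.
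We give a short, self-contained proof of his theorem, uniqueness included,
by means of a linear substitution, a triangular monotone map, and
H\"older's inequality.
\end{abstract}
\maketitle

\section{Introduction}

Fix a dimension $d\ge2$ and put $p=\frac{d+1}{d}$. Let $\Gr_d$ be the set of
hyperplanes $\{x\in\R^d: x\cdot\theta=r\}$, where
$(r,\theta)\in\R\times S^{d-1}$. Give it the measure $\mu$ for which
\[
\int_{\Gr_d}F\,d\mu=\tfrac12\int_{S^{d-1}}\int_\R F(r,\theta)\,dr\,d\theta,
\]
$d\theta$ being surface measure. The Radon transform $\Rad f(r,\theta)$ is the
integral of $f$ over the hyperplane with respect to Euclidean area.
Calder\'on \cite{calderon} and Oberlin and Stein \cite{oberlinstein} showed that
\begin{equation}\label{radon}
\norm{\Rad f}_{L^{d+1}(\Gr_d,\mu)}\le\A\norm{f}_{L^p(\R^d)}.
\end{equation}
We write $\A$ for the least admissible constant, and call a nonzero $f\in L^p$
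an extremizer if it gives equality. The next two theorems are due to Christ
\cite{christ}.

\begin{theorem}\label{thm:main}
The constant $\A$ is finite and is attained by $(1+|x|^2)^{-d/2}$. Explicitly,
$\A^{d+1}=\frac14|S^{d-1}|^{d+1}|S^d|^{1-d}$.
\end{theorem}

\begin{theorem}\label{thm:unique}
The complex-valued extremizers of \eqref{radon} are, up to null sets, exactly
the functions
\[
c\,(1+|\phi(x)|^2)^{-d/2},
\]
where $c\in\C\setminus\{0\}$ and $\phi:\R^d\to\R^d$ is an affine bijection.
\end{theorem}

Theorem~\ref{thm:main} had been conjectured by Baernstein and Loss
\cite{baernsteinloss}, who proved it for $d=2$. Christ's argument draws on
separate theorems on the existence and smoothness of extremizers, on
rearrangement inequalities, and on Burchard's analysis \cite{burchard} of
equality in them. Drouot \cite{drouot} found the sharp constant for all
$k$-plane transforms by competing symmetries, and Flock \cite{flock} proved the
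corresponding uniqueness theorem. These works also use rearrangement.

Two other operators obey the same inequality. Writing
$x=(x',x_d)\in\R^{d-1}\times\R$, they are
\begin{align*}
\Rad^\sharp f(y)&=\int_{\R^{d-1}}f(x',y_d+x'\cdot y')\,dx',\\
\Conv f(y)&=\int_{\R^{d-1}}f(y'-x',y_d-\tfrac12|x'|^2)\,dx'.
\end{align*}

\begin{corollary}[\cite{christ}]\label{cor:variants}
Both $\Rad^\sharp$ and $\Conv$ have norm $\A$ from $L^p(\R^d)$ to
$L^{d+1}(\R^d)$. The extremizers for $\Rad^\sharp$ are the functions $f$ of
Theorem~\ref{thm:unique}. Those for $\Conv$ are the functions
$f(x',x_d+\frac12|x'|^2)$ with $f$ of that form.
\end{corollary}

A second route to \eqref{radon} comes from convex geometry. Drury observed
that central projection turns \eqref{radon} into an inequality on the sphere
(see \cite[\S3]{flock}). As Rubin \cite{rubin} explains, that inequality is
Busemann's intersection inequality for star-shaped sets in $\R^{d+1}$.
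Busemann \cite{busemann} deduced the intersection inequality, for convex
bodies, from his random simplex inequality, which says that centered
ellipsoids minimize
\begin{equation}\label{J}
J(E)=\int_{E^d}|\det(u^1,\dots,u^d)|\,du^1\cdots du^d
\end{equation}
among sets $E\subset\R^d$ of given volume. On this route the difficulty lies in
the random simplex inequality. Its classical proof is by repeated Steiner
symmetrization, and the cases of equality for nonconvex sets need a further
analysis; see Pfiefer \cite{pfiefer}, Gardner \cite{gardner}, and Dann,
Paouris and Pivovarov \cite{dpp}. The recent proof of the intersection
inequality by Paouris, Pivovarov and Simanjuntak \cite{pps}, and the two others
which they discuss, rest on Steiner symmetrization as well.

We keep Busemann's reduction, and prove the inequality for $J$ directly, for
all Borel sets and with the cases of equality that we need. There are three steps.

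(i) One substitution expresses $\norm f_p^{d+1}$ as an integral of $J(E_y)$,
where $E_y\subset\R^d$ is a set whose volume is proportional to
$\Rad^\sharp f(y)$. This is done in \S\ref{sec:identities}.

(ii) The same substitution represents the sign of a determinant as an
integral of products. If the unit ball is carried onto $E$ by the triangular
map of \S\ref{sec:monotone}, this bounds $J(E)$ below by an integral of
determinants of triangular matrices. H\"older's inequality then gives
the sharp bound, and its case of equality gives the ellipsoids
(\S\ref{sec:determinant}).

(iii) For an extremizer $f$, it follows that $|f|^{-2/d}$ is quadratic on
almost every hyperplane, and so on $\R^d$
(\S\S\ref{sec:ID} and \ref{sec:polynomial}).

The triangular map is that of Rosenblatt \cite{rosenblatt} and Knothe
\cite{knothe}, and our use of it is modeled on Gromov's proof \cite{gromov} of
the isoperimetric inequality. The closest precedent for step (ii) is the proof
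of the planar inequality by Lepsveridze and Sol\'e-Pi \cite[\S3]{lsp}, which
combines a quantile function with H\"older's inequality. The ingredient that
appears to be new is Lemma~\ref{lem:sign}, which makes a transport argument
possible in every dimension.

None of the results cited above is used in the proof, not even the finiteness
of $\A$. We need no rearrangement inequality, no compactness argument, and no
prior existence or regularity of extremizers. We do not treat other values of
$k$, or the results of \cite{christ} on critical points.

\medskip\noindent
{\bf Notation:}
We set $\abr x=(1+|x|^2)^{1/2}$. $B$ is the open unit ball of $\R^d$, and
ellipsoids are open and centered at the origin. Subscripts denote coordinates,
while superscripts enumerate vectors. For $\bu=(u^1,\dots,u^d)\in(\R^d)^d$ we
write $\det\bu$ for the determinant and $T\bu=(T(u^1),\dots,T(u^d))$.
All sets and functions are taken to be Borel. This costs nothing, because a null
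set meets almost every hyperplane in a null set.

\section{Identities}\label{sec:identities}

The first identity is in \cite{christ}; we include a proof.

\begin{lemma}\label{lem:graph}
$\norm{\Rad f}_{d+1}=\norm{\Rad^\sharp f}_{d+1}$.
\end{lemma}

\begin{proof}
The hyperplane $H_y=\{x:x_d=y_d+x'\cdot y'\}$ has
$\theta=(-y',1)/\abr{y'}$ and $r=y_d/\abr{y'}$. As $y'$ varies, $\theta$ covers
an open hemisphere once, with $d\theta=\abr{y'}^{-d}dy'$. Hence
$d\mu=\abr{y'}^{-d-1}dy$. Area on $H_y$ is $\abr{y'}\,dx'$, so
$\Rad f(r,\theta)=\abr{y'}\Rad^\sharp f(y)$. The powers of $\abr{y'}$ cancel.
\end{proof}

In particular, ``almost every $H_y$'' means the same for $dy$ as for $\mu$.

If $w\ge0$ is a function on $\R^d\times\R$ and $\det\bu\ne0$, the linear
substitution $t_i=u^i\cdot y$ gives
\begin{equation}\label{subst}
|\det\bu|\int_{\R^d}\prod_{i=1}^d w(u^i,u^i\cdot y)\,dy
=\prod_{i=1}^d\int_\R w(u^i,t)\,dt.
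\end{equation}
We use this twice. The first use is the formula of Busemann, Blaschke and
Petkantschin, written in coordinates. To a function $f:\R^d\to[0,\infty)$
associate the sets
\begin{equation}\label{Ey}
\begin{aligned}
K&=\{s\,(x',1,x_d): x\in\R^d,\ 0<|s|^d<f(x)\}\subset\R^d\times\R,\\
E_y&=\{u\in\R^d:(u,u\cdot y)\in K\}\\
&=\{s\,(x',1): x'\in\R^{d-1},\ 0<|s|^d<f(x',y_d+x'\cdot y')\}.
\end{aligned}
\end{equation}
Note that $E_y=-E_y$.

\begin{lemma}\label{lem:cone}
For every $f\ge0$,
\[
|E_y|=\tfrac2d\,\Rad^\sharp f(y)
\qquad\text{and}\qquad
\int_{\R^d}J(E_y)\,dy=\big(\tfrac2{d+1}\big)^d\norm f_p^{d+1}.
\]
\end{lemma}

\begin{proof}
The parametrizations of $E_y$ and $K$ have Jacobians $|s|^{d-1}$ and $|s|^d$.
Integration in $s$ gives the first formula, and also
$|K|=\frac2{d+1}\int f^p$. Now take $w=\one_K$ in \eqref{subst} and integrate
over $\bu\in(\R^d)^d$, to get $\int J(E_y)\,dy=|K|^d$.
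\end{proof}

For the second use, take
\[
w(u,t)=\pi^{-1}(1-|u|^2-t^2)^{-1/2}\quad\text{if }|u|^2+t^2<1,
\]
and $w=0$ otherwise. Then $\int_\R w(u,t)\,dt=1$ for every $u\in B$. With
$w_y(u)=w(u,u\cdot y)$, formula \eqref{subst} becomes
\begin{equation}\label{sign}
\sgn\det\bu=\det\bu\int_{\R^d}\prod_{i=1}^dw_y(u^i)\,dy
\qquad(\bu\in B^d,\ \det\bu\ne0).
\end{equation}
This weight is chosen because $u\,w_y(u)$ is a gradient, up to a constant
matrix. Indeed, let
\[
W_y(u)=\pi^{-1}\big(1-|u|^2-(u\cdot y)^2\big)_+^{1/2},
\qquad \Omega_y=\{W_y>0\}.
\]
The ellipsoid $\Omega_y$ lies between $\abr y^{-1}B$ and $B$, and off its
boundary
\begin{equation}\label{gradient}
-\nabla W_y(u)=w_y(u)\,Q_yu,\qquad Q_y=I+yy^{\mathsf T},\qquad
\det Q_y=\abr y^2.
\end{equation}

\begin{lemma}\label{lem:sign}
Let $T:B\to\R^d$ be integrable. For almost every $y$ the integrals
\[
M_{kj}(y)=-\int_B T_k\,\partial_jW_y\,du\qquad(1\le k,j\le d)
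\]
converge absolutely, and the matrix $M(y)$ that they form satisfies
\begin{equation}\label{key}
\int_{B^d}\det(T\bu)\,\sgn\det\bu\;d\bu
=d!\int_{\R^d}\det M(y)\,\frac{dy}{\abr y^2}.
\end{equation}
\end{lemma}

\begin{proof}
Integrating first in the direction of $u$, we find
$\int_{|y|<R}|u|\,w_y(u)\,dy\le(2R)^{d-1}$. Hence
$\int_B|T(u)|\,|u|\,w_y(u)\,du<\infty$ for almost every $y$. By
\eqref{gradient}, this proves the first assertion.

Insert \eqref{sign} into the left side of \eqref{key}. The resulting integral
in $(\bu,y)$ converges absolutely, since $w_y\ge0$ and
$|\det(T\bu)|\le\prod_i|T(u^i)|$. For almost every $y$, expanding both
determinants (Andr\'eief's identity) gives
\[
\int_{B^d}\det(T\bu)\det\bu\prod_{i=1}^dw_y(u^i)\,d\bu
=d!\,\det\Big(\int_BT(u)\,u^{\mathsf T}w_y(u)\,du\Big).
\]
By \eqref{gradient}, the matrix on the right is $M(y)Q_y^{-1}$.
\end{proof}

When $T$ is the identity, integration by parts gives $M(y)=(\int W_y)\,I$.
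Therefore
\begin{equation}\label{ball}
J(B)=d!\int_{\R^d}\Big(\int W_y\Big)^d\,\frac{dy}{\abr y^2}.
\end{equation}

\section{Preliminary facts concerning monotone maps}\label{sec:monotone}

Both lemmas of this section are standard. We prove them because our sets have
no regularity. Derivatives of monotone functions are meant pointwise almost
everywhere.

\begin{lemma}[Knothe \cite{knothe}, Rosenblatt \cite{rosenblatt}]\label{lem:knothe}
If $E\subset\R^d$ and $|E|=|B|$, there is a map $T:B\to\R^d$ which carries
Lebesgue measure on $B$ to Lebesgue measure on $E$, such that each $T_k$
depends only on $u_1,\dots,u_k$ and is nondecreasing in $u_k$, and
\[
\prod_{k=1}^d\partial_kT_k=1\quad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be probability densities on $\R$, with distribution functions
$F,G$, and suppose that $\{\alpha>0\}$ is an open interval. On that interval the
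function $\tau(t)=\min\{z:G(z)\ge F(t)\}$ is finite and nondecreasing, carries
$\alpha$ to $\beta$, and satisfies $G\circ\tau=F$. For almost every $t$, the
point $\tau(t)$ avoids the null set where $G'=\beta$ fails. So
$\beta(\tau)\tau'=\alpha$ almost everywhere, by the chain rule.

Let $\alpha_k,\beta_k$ be the functions on $\R^k$ obtained from
$\one_B,\one_E$ by integrating out the last $d-k$ variables; thus
$\alpha_0=\beta_0=|B|$. Suppose that $S=(T_1,\dots,T_{k-1})$ has been defined and
carries $\alpha_{k-1}$ to $\beta_{k-1}$. Then $0<\beta_{k-1}(Sv)<\infty$ for
almost every $v$ in the unit ball of $\R^{k-1}$. For these $v$, let
$T_k(v,\cdot)$ be the function $\tau$ belonging to
\[
\alpha=\alpha_k(v,\cdot)/\alpha_{k-1}(v),\qquad
\beta=\beta_k(Sv,\cdot)/\beta_{k-1}(Sv).
\]
For the other $v$, let it be $0$. The formula for $\tau$ shows that $T_k$ is
Borel, and by Fubini's theorem $(S,T_k)$ carries $\alpha_k$ to $\beta_k$.
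Finally, almost everywhere,
\[
\partial_kT_k=\frac{\alpha_k}{\alpha_{k-1}}\cdot
\frac{\beta_{k-1}(T_1,\dots,T_{k-1})}{\beta_k(T_1,\dots,T_k)},
\]
and the product of these telescopes to $\one_B/(\one_E\circ T)=1$.
\end{proof}

\begin{lemma}\label{lem:parts}
On a bounded open interval, let $\tau$ be nondecreasing, and let $W$ be positive,
concave and $C^1$, with limit $0$ at both ends. If $\tau W'$ is integrable, then
\[
-\int\tau W'=\int W\,d\tau\ \ge\ \int W\tau',
\]
with equality only if $\tau$ is locally absolutely continuous.
\end{lemma}

\begin{proof}
Integration by parts on the relatively compact interval $\{W>\varepsilon\}$ gives
$-\int_{W>\varepsilon}\tau W'=\int(W-\varepsilon)_+\,d\tau$. Let
$\varepsilon\to0$. The measure $d\tau$ is the sum of $\tau'\,dt$ and a
nonnegative singular measure, which gives the remaining assertions.
\end{proof}

\section{Direct and inverse determinant inequalities}\label{sec:determinant}

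Let $c_d=J(B)/|B|^{d+1}$. For every invertible linear map $L$ we have
$J(LE)=|\det L|^{d+1}J(E)$. Thus $J(E)=c_d|E|^{d+1}$ for all ellipsoids.

\begin{proposition}[Busemann's random simplex inequality]\label{prop:direct}
Every Borel set $E\subset\R^d$ satisfies $J(E)\ge c_d|E|^{d+1}$.
\end{proposition}

\begin{proof}
A set of infinite measure can be exhausted by bounded sets, so by scaling we
may assume $|E|=|B|$. We may also assume $J(E)<\infty$. Let $T$ be the map of
Lemma~\ref{lem:knothe}. It is integrable: if $E_0\subset E$ is bounded and has
positive measure, then
\[
N(u)=\int_{E_0^{d-1}}|\det(u,u^2,\dots,u^d)|\,du^2\cdots du^d
\]
is a norm on $\R^d$, and $\int_BN\circ T=\int_EN\le J(E)$.

Fix $y$ for which the integrals defining $M(y)$ converge absolutely. If $j>k$,
then $T_k$ is constant on each chord of $\Omega_y$ parallel to the $j$-th axis,
while $W_y$ vanishes at both ends of the chord. So $M_{kj}(y)=0$, and $M(y)$ is
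triangular. Apply Lemma~\ref{lem:parts} on the chords parallel to the $k$-th
axis, and then H\"older's inequality, to obtain
\begin{equation}\label{holder}
\begin{aligned}
\det M(y)=\prod_{k=1}^dM_{kk}(y)
&\ge\prod_{k=1}^d\int_B W_y\,\partial_kT_k\\
&\ge\Big(\int_B W_y\prod_{k=1}^d(\partial_kT_k)^{1/d}\Big)^d
=\Big(\int W_y\Big)^d.
\end{aligned}
\end{equation}
By \eqref{key}, \eqref{holder} and \eqref{ball},
\begin{equation}\label{chain}
J(E)=\int_{B^d}|\det(T\bu)|\,d\bu
\ge d!\int_{\R^d}\det M(y)\,\frac{dy}{\abr y^2}\ge J(B).\qedhere
\end{equation}
\end{proof}

\begin{proposition}\label{prop:inverse}
Suppose that $E=-E$, that $0<|E|<\infty$, and that $J(E)=c_d|E|^{d+1}$. Then $E$
differs from an ellipsoid by a null set.
\end{proposition}

\begin{proof}
Scale so that $|E|=|B|$. By \eqref{chain}, both inequalities in \eqref{holder}
are equalities for almost every $y$. Equality in the second makes the functions
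$\partial_kT_k$ proportional on $\Omega_y$. Their product is $1$, so each is
constant there almost everywhere. Equality in the first makes $T_1$ locally
absolutely continuous on almost every chord of $\Omega_y$ parallel to the first
axis. As $T_1$ depends on $u_1$ alone and $\Omega_y\supset\abr y^{-1}B$, it is
affine for $|u_1|<\abr y^{-1}$. Letting $y\to0$, we see that $T_1$ is affine on
$(-1,1)$.

Let $U$ and $V$ be uniformly distributed in $E$ and $B$. Then $U_1$ has the law of
$T_1(V_1)$, and $T_1$ has no constant term because $E=-E$. The same applies to
every rotation of $E$. So for each $\xi\in\R^d$ there is $a(\xi)\ge0$ such that
$\xi\cdot U$ has the law of $a(\xi)V_1$. In particular $U$ has finite second
moments, and
\[
a(\xi)^2=\mathbb E(\xi\cdot U)^2/\,\mathbb EV_1^2=|L\xi|^2
\]
for a positive definite symmetric matrix $L$. But $\xi\cdot LV$ also has the law
of $|L\xi|V_1$. Hence the laws of $U$ and $LV$ have the same Fourier transform,
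and $E=LB$ up to a null set.
\end{proof}

\section{Identification of Extremizers}\label{sec:ID}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $|\Rad f|\le\Rad|f|$, it suffices to consider $0\le f\in L^p$.
Lemmas~\ref{lem:graph} and \ref{lem:cone} and Proposition~\ref{prop:direct} give
\begin{equation}\label{final}
\begin{aligned}
c_d\big(\tfrac2d\big)^{d+1}\norm{\Rad f}_{d+1}^{d+1}
&=\int_{\R^d} c_d|E_y|^{d+1}\,dy\\
&\le\int_{\R^d} J(E_y)\,dy
=\big(\tfrac2{d+1}\big)^d\norm f_p^{d+1}.
\end{aligned}
\end{equation}
Suppose that $f=\abr{\phi}^{-d}$, where $\phi(x)=Lx+a$ and $L$ is invertible. The
condition $|s|^d<f(x)$ in \eqref{Ey} reads $s^2+|L(sx)+sa|^2<1$. Thus $K$ is an
ellipsoid with the hyperplane $s=0$ removed, and every $E_y$ is an ellipsoid up
to a null set. Equality therefore holds in \eqref{final}. So that inequality is
sharp, and all these functions are extremizers.

For $f=\abr x^{-d}$ one has $\int f^p=\frac12|S^d|$ and
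$\Rad f(r,\theta)=\frac12|S^{d-1}|\abr r^{-1}$. Together with
$\int_\R\abr r^{-d-1}dr=|S^d|/|S^{d-1}|$, this gives the value of $\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We have just seen that the functions listed are extremizers. Conversely, let $f$
be an extremizer, and suppose first that $f\ge0$. Define $g=f^{-2/d}$ where
$f>0$, and $g=0$ elsewhere.

Equality holds in \eqref{final}, so $c_d|E_y|^{d+1}=J(E_y)<\infty$ for almost
every $y$. If $|E_y|=0$, then $g=0$ almost everywhere on $H_y$. Otherwise, by
Proposition~\ref{prop:inverse}, $E_y=\{q<1\}$ up to a null set for some positive
definite quadratic form $q$. Comparison with \eqref{Ey} then shows that
\[
g(x',y_d+x'\cdot y')=q(x',1)\quad\text{for almost every }x'.
\]
In either case $g$ agrees almost everywhere on $H_y$ with a polynomial of degree
at most $2$. By Lemma~\ref{lem:polynomial} below, $g$ agrees almost everywhere on
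$\R^d$ with such a polynomial $P$.

Now $P\ge0$, and $P\not\equiv0$ since $f\neq0$. Hence $f=P^{-d/2}$ almost
everywhere. Completing the square, write $P=b+|\psi|^2$ with $b\ge0$ and
$\psi:\R^d\to\R^d$ affine. The function $f^p=P^{-(d+1)/2}$ is integrable. It
cannot then be invariant under translation along a line, so $\psi$ is a
bijection. Moreover $b>0$, since $|x|^{-d-1}$ is not integrable near $0$. Thus
$f=b^{-d/2}\abr{b^{-1/2}\psi}^{-d}$.

If $f$ is a complex extremizer, then $|f|$ is an extremizer and
$|\Rad f|=\Rad|f|<\infty$ almost everywhere. By the case already treated,
$|f|>0$ almost everywhere. So $f/|f|$ is almost everywhere constant on almost
every hyperplane. Lemma~\ref{lem:polynomial}, with $m=0$, shows that it is almost
everywhere constant on $\R^d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variants}]
For $\Rad^\sharp$, use Lemma~\ref{lem:graph}. For $\Conv$ we follow \cite{christ}.
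The bijection $\Psi(x)=(x',x_d-\frac12|x'|^2)$ preserves Lebesgue measure.
Replacing $x'$ by $y'-x'$ in the definition of $\Conv$ and expanding the square
gives $\Conv f=\big(\Rad^\sharp(f\circ\Psi)\big)\circ\Psi$.
\end{proof}

\section{A lemma on polynomials}\label{sec:polynomial}

\begin{lemma}\label{lem:polynomial}
Let $d\ge2$, $m\ge0$ and $g:\R^d\to\C$. Call a hyperplane good if $g$ agrees
almost everywhere on it with a polynomial of degree at most $m$. If almost every
hyperplane is good, then $g$ agrees almost everywhere on $\R^d$ with a polynomial
of degree at most $m$.
\end{lemma}

\begin{proof}
By Fubini's theorem there are two independent directions such that almost every
hyperplane normal to either one is good. Choose linear coordinates in which these
hyperplanes are the level sets of $x_1$ and of $x_2$, and write
$x=(t,z)\in\R\times\R^{d-1}$. The level sets of $x_2$ are unions of lines
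$\R\times\{z\}$. So for almost every $z$, the function $g(\cdot,z)$ agrees almost
everywhere with a polynomial of degree at most $m$. Lagrange's formula
\[
g(t,z)=\sum_{j=0}^m g(a_j,z)\prod_{i\ne j}\frac{t-a_i}{a_j-a_i}
\]
therefore holds for almost every $(a_0,\dots,a_m,t,z)$. Fix distinct
$a_0,\dots,a_m$ for which it holds for almost every $(t,z)$, and for which every
hyperplane $\{x_1=a_j\}$ is good. The formula then shows that $g$ agrees almost
everywhere with a polynomial $P$.

The restriction of $P$ to almost every hyperplane has degree at most $m$. If $P$
had larger degree, its top homogeneous part would vanish on $\theta^\perp$ for
almost every $\theta$, and by continuity for every $\theta$. These subspaces cover
$\R^d$ because $d\ge2$, which is a contradiction.
\end{proof}

\end{document}
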